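\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{natbib}

\newcommand{\pr}{\text{pr}}
\newcommand{\var}{\text{var}}
\newcommand{\cov}{\text{cov}}
\newcommand{\sumN}{\sum_{i=1}^N}
\newcommand{\obs}{\textnormal{obs}}
\newcommand{\VF}{\widehat{V}(\text{Fisher})}
\newcommand{\VN}{\widehat{V}(\text{Neyman})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{\bf The Fisher--Neyman Variance Gap as a Difference in Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a completely randomized experiment, Fisher's test and Neyman's test attach different variances to the same estimator. Ding (2017) expanded the gap between these variances to explain how Neyman's null can be rejected when Fisher's stronger null is not. The existing proof combines an analysis-of-variance decomposition with the consistency of two sample means and two sample variances. We give a simpler proof that needs neither. Up to a negligible error, the gap is itself a difference in means of a transformed outcome, and Ding's formula is the average causal effect on that outcome. One elementary variance inequality then completes the proof. The argument is self-contained and bounds the remainder in finite samples. It also covers factorial experiments, and it leads to a necessary and sufficient condition for the expansion.
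\end{abstract}

\section{Introduction}

Randomization supports two classical analyses of an experiment. \citet{neyman} estimated the average causal effect together with its sampling variance, and \citet{fisher} tested the hypothesis that no unit is affected. The hypothesis of no effect on any unit is stronger than that of no effect on average. Nevertheless, \citet{ding} found that the data may reject the weaker hypothesis while retaining the stronger. His explanation rests on the main result of his paper, Theorem 3, which expands the difference between the variances used by the two tests.

Ding's proof splits the total sum of squares into within-arm and between-arm parts, and then substitutes population quantities for four sample quantities. The substitution is asserted without proof. \citet[Proposition 1]{liding} later supplied the consistency of the sample variances that it requires. Together, these two arguments form the simplest complete proof known to us. The recent comparison of \citet{changli} for Plackett--Burman designs is also expressed through within-arm and between-arm parts.

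We show that both stages can be bypassed. The variance gap is quadratic in the outcomes, but it is essentially linear in the treatment assignment. An identity for a single unit turns it into an ordinary difference in means, whose expectation is Ding's formula and whose variance is small.

The tools are classical. Approximating a nonlinear statistic by a linear statistic in a derived variable is standard in survey sampling \citep{woodruff}. Centering a sample variance at the population mean is the usual first step toward its consistency, and \citet[Section 2.3]{chen} apply it to Neyman's estimator with heavy-tailed outcomes. Our contribution is to linearize the gap as a whole.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:main} states the theorem and compares the two proofs. Section \ref{sec:ext} gives two by-products, and Section \ref{sec:disc} closes with a discussion. Complete proofs are in the Supplementary Material at the end of this paper.

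\section{Randomized Experiments and the Two Variances}
\label{sec:setup}

\subsection{Potential Outcomes and Complete Randomization}

Each of $N$ units has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$. A uniformly chosen set of $N_1$ units receives treatment ($T_i=1$), the other $N_0$ units receive control ($T_i=0$), and we observe $Y_i^{\obs}=Y_i(T_i)$. For $t=0,1$, put
$$
\bar Y_t=\frac1N\sumN Y_i(t),\qquad e_i(t)=Y_i(t)-\bar Y_t,\qquad S_t^2=\frac1{N-1}\sumN e_i(t)^2 .
$$
The average causal effect is $\tau=\bar Y_1-\bar Y_0$, and the difference in means is
$$
\widehat\tau=\sumN w_iY_i^{\obs},\qquad\text{where } w_i=\frac{T_i}{N_1}-\frac{1-T_i}{N_0}.
$$
Because $\pr(T_i=t)=N_t/N$, we have $E(\widehat\tau)=\tau$ for any potential outcomes.

Limits are taken along a sequence of finite populations. We assume $N_1,N_0\ge\max(2,\epsilon N)$ for a fixed $\epsilon>0$, which covers Ding's setting where $N_1/N$ has a limit in $(0,1)$. The letter $C$ denotes constants depending only on $\epsilon$. We write $X=O_1(a)$ if $E|X|\le Ca$; by Markov's inequality this implies $X=O_p(a)$.

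\subsection{Neymanian and Fisherian Variances}

Let $s_1^2$, $s_0^2$ and $s^2$ be the sample variances of the observed outcomes in the treatment arm, in the control arm and among all units, with divisors $N_1-1$, $N_0-1$ and $N-1$. Neyman's variance estimator and the variance of Fisher's randomization distribution are
$$
\VN=\frac{s_1^2}{N_1}+\frac{s_0^2}{N_0},\qquad \VF=\frac{Ns^2}{N_1N_0}.
$$
The Normal approximations to the two tests divide $\widehat\tau$ by the square roots of these quantities, so the larger variance gives the larger approximate $p$-value.

\section{The Variance Gap in Completely Randomized Experiments}
\label{sec:main}

Write $\delta=N_0^{-1}-N_1^{-1}$, and define the remainder $R$ by
\begin{equation}\label{eq:main}
\VF-\VN=\delta\,(S_1^2-S_0^2)+\frac{\tau^2}{N}+R .
\end{equation}
Theorem 3 of \citet{ding} states that $R=o_p(N^{-1})$, leaving the regularity conditions implicit. We first show why conditions are needed.

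\subsection{An Initial Example}

Multiplying the outcomes by $c$ multiplies $R$ by $c^2$, so their scale must be restricted. Their tails matter too. The following population has one dominant unit, like those used by \citet{chen} to study coverage.

\begin{example}\label{eg:outlier}
Let $Y_1(1)=Y_1(0)=\sqrt N$, and let all other potential outcomes be zero. Then $\tau=0$, $S_1^2=S_0^2=1$, $\VF=N/(N_1N_0)$ and $\VN=N/N_{T_1}^2$. If $N_1=2N/3$, then $NR$ equals $9/4$ or $-9/2$, and the expansion fails. If $N_1=N/2$, then $R=0$, although $(s_1^2,s_0^2)$ equals $(2,0)$ or $(0,2)$ and neither sample variance is consistent.
\end{example}

\subsection{Asymptotic Evaluation}

We measure the second and fourth moments of the population by
$$
\Lambda=\tau^2+S_1^2+S_0^2,\qquad M=\tau^4+\frac1N\sumN\{e_i(1)^4+e_i(0)^4\}.
$$
The Cauchy--Schwarz inequality gives $\Lambda\le3\sqrt M$.

\begin{theorem}\label{thm:main}
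For all potential outcomes, the remainder in \eqref{eq:main} satisfies $E|R|\le C\sqrt{M/N^3}$. In particular, if $M=o(N)$, then
$$
\VF-\VN=(N_0^{-1}-N_1^{-1})(S_1^2-S_0^2)+N^{-1}(\bar Y_1-\bar Y_0)^2+o_p(N^{-1}).
$$
\end{theorem}

The condition $M=o(N)$ is weaker than the customary ones. \citet{liding} obtain consistency of $s_t^2$ when $\max_ie_i(t)^2/S_t^2=o(N)$, and the central limit lemma in \citet{ding} takes ratios of this kind to be bounded. Since $N^{-1}\sum_ie_i(t)^4\le S_t^2\max_ie_i(t)^2$, either assumption on both arms gives $M=o(N\Lambda^2)$. Theorem \ref{thm:main} then yields $R=o_p(\Lambda/N)$ at any scale, and $R=o_p(N^{-1})$ when $\tau$, $S_1^2$ and $S_0^2$ are bounded. In Example \ref{eg:outlier} we have $M/N\to2$, so $o(N)$ cannot be relaxed to $O(N)$.

The idea of the proof is to introduce the transformed potential outcomes
\begin{equation}\label{eq:Z}
Z_i(t)=\delta\,e_i(t)^2+\frac{\tau}{N}\{Y_i(t)+e_i(t)\}.
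\end{equation}
Averaging over the units shows that their average causal effect is
\begin{equation}\label{eq:tauZ}
\tau_Z=\Big(1-\frac1N\Big)\delta\,(S_1^2-S_0^2)+\frac{\tau^2}{N}.
\end{equation}
We will show that their difference in means, $\widehat\tau_Z=\sum_iw_iZ_i(T_i)$, satisfies
\begin{equation}\label{eq:linear}
\VF-\VN=\widehat\tau_Z+O_1(\Lambda/N^2).
\end{equation}
Ding's expansion therefore says only that one difference in means is close to its expectation.

\subsection{Comparison With the Earlier Proof}

Written out in full, the earlier proof changes center twice. The analysis of variance moves from the pooled sample mean to the sample means of the arms, and creates between-arm terms that must be rewritten through $\widehat\tau$. The consistency argument then moves from the sample means of the arms to the population means. It needs weak laws for the first two moments in each arm, and these four limits must be passed through a nonlinear expression.

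Our proof centers at the population values from the start. No between-arm sum of squares arises, and no estimator is substituted into a formula. The only probabilistic input is Lemma \ref{lem:var}, which follows in a few lines from the arm sizes being fixed. The balanced case of Example \ref{eg:outlier} confirms that consistency of the sample variances is not used implicitly. There the substitution step is unavailable, whereas \eqref{eq:linear} gives the expansion at once because $Z_i(t)=0$.

\subsection{Binary Outcomes}

For binary outcomes with $p_t=\bar Y_t$, we have $M\le3$ and $S_t^2=Np_t(1-p_t)/(N-1)$. Theorem \ref{thm:main} thus gives the expansion in Corollary 1 of \citet{ding}, with a rate and with no further condition.

\begin{corollary}
For all binary potential outcomes,
$$
\VF-\VN=\delta\{p_1(1-p_1)-p_0(1-p_0)\}+\frac{(p_1-p_0)^2}{N}+O_1(N^{-3/2}).
$$
\end{corollary}

\section{Extensions and Improvements}
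\label{sec:ext}

The two results below are by-products of the proof. Theorem \ref{thm:main} does not depend on them.

\subsection{Factorial Experiments}

Fix $K$, and randomize $N=Jr$ units completely to $J=2^K$ treatment combinations, with $r$ units each. For combination $z$, let $\bar Y(z)$ and $S^2(z)$ be the population mean and variance of the potential outcomes, and let $s^2(z)$ be the sample variance. For the main effect of the first factor, \citet{ding} compares
$$
\widehat V_1(\text{Fisher})=\frac{Js^2}{4^{K-1}r},\qquad
\widehat V_1(\text{Neyman})=\frac{1}{4^{K-1}r}\sum_zs^2(z).
$$
Our argument gives his Theorem 6 using only second moments.

\begin{theorem}\label{thm:factorial}
If all $S^2(z)$ and all $\bar Y(z)-\bar Y(z')$ stay bounded as $r\to\infty$, then
$$
\widehat V_1(\text{Fisher})-\widehat V_1(\text{Neyman})
=\frac1{2^{3K-1}r}\sum_z\sum_{z'}\{\bar Y(z)-\bar Y(z')\}^2+O_p(r^{-3/2}).
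$$
\end{theorem}

\subsection{A Necessary and Sufficient Condition}

We return to two arms. The representation \eqref{eq:linear} determines exactly when Ding's expansion is true, even if the variances and the effect are allowed to grow.

\begin{theorem}\label{thm:iff}
Suppose $\Lambda=o(N)$. Then $R=o_p(N^{-1})$ if and only if $N^2\var(\widehat\tau_Z)\to0$.
\end{theorem}

Within this range, every set of regularity conditions that makes the expansion true is therefore covered by \eqref{eq:linear} and Chebyshev's inequality. In a balanced experiment, $\delta=0$ and $\widehat\tau_Z-\tau_Z=2\tau(\widehat\tau-\tau)/N$, so the criterion becomes $\tau^2\var(\widehat\tau)\to0$. This holds whenever $\Lambda$ is bounded, with no condition on the tails.

\section{Discussion}
\label{sec:disc}

The transformed outcome \eqref{eq:Z} gives each term of the expansion a causal meaning. The first term is the effect of treatment on the squared deviations, weighted by the imbalance of the design. The second is the effect of treatment on the outcome, weighted by $\tau/N$.

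Our results concern the variances. Passing from variances to $p$-values also requires the Normal approximations in Theorems 1 and 2 of \citet{ding}. These are applications of the central limit theorem of \citet{hajek}, which we neither use nor reprove. For the interpretation of the paradox in terms of power, see the discussions by \citet{aronow} and \citet{loh}.

\section*{Supplementary Material}

Appendix A1 contains the variance inequality, and Appendix A2 proves the three theorems.

\newpage
\begin{center}
{\large\bf Supplementary Material}
\end{center}

\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{A Lemma}

\begin{lemma}\label{lem:var}
Under complete randomization to any number of arms, let $X_i=f_i(T_i)$ depend only on the arm $T_i$ of unit $i$. Then $\var(\sum_iX_i)\le2\sum_iE(X_i^2)$.
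\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Fix $i\ne j$. The arm sizes are fixed, so $\sum_kf_j(T_k)$ is constant and has zero covariance with $X_i$. By symmetry among the units $k\ne i$,
$$
(N-1)\,\cov(X_i,X_j)=-\cov\{f_i(T_i),f_j(T_i)\}\le\{\var(X_i)+\var(X_j)\}/2 .
$$
Hence $\sum_{i\ne j}\cov(X_i,X_j)\le\sum_i\var(X_i)$, and the claim follows.
\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding a constant to all potential outcomes changes none of the terms in \eqref{eq:main} and \eqref{eq:linear}, nor $M$. We may therefore assume $N_1\bar Y_1+N_0\bar Y_0=0$, that is, $\bar Y_1=N_0\tau/N$ and $\bar Y_0=-N_1\tau/N$. Write $e_i=e_i(T_i)$.

\medskip\noindent
\emph{Step 1: replace variances by sums of squares.}
If $n$ numbers have sum $A$ and sum of squares $B$, their sample variance $v$ satisfies
$$
nv=B+\frac{B-A^2}{n-1}.
$$
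Apply this to $s^2$, $s_1^2$ and $s_0^2$, with $A=\sum_iX_i$ and $B=\sum_iX_i^2$ for $X_i=Y_i^{\obs}$, $T_ie_i$ and $(1-T_i)e_i$, respectively. In each case $E(A)=0$ and $E(B)\le N\Lambda$. Lemma \ref{lem:var} gives $E(A^2)\le2E(B)$, so $nv=B+O_1(\Lambda)$. Since $\VF=Ns^2/(N_1N_0)$ and $\VN=\sum_tN_ts_t^2/N_t^2$,
\begin{equation}\label{eq:squares}
\VF-\VN=\sumN\left\{\frac{(Y_i^{\obs})^2}{N_1N_0}-w_i^2e_i^2\right\}+O_1(\Lambda/N^2).
\end{equation}

\noindent
\emph{Step 2: recognize a difference in means.}
For both values $w_i=1/N_1$ and $w_i=-1/N_0$, we have
$$
\frac1{N_1N_0}-w_i^2=\delta w_i,\qquad
\frac{Y_i^{\obs}-e_i}{N_1N_0}=\frac{\bar Y_{T_i}}{N_1N_0}=\frac{\tau w_i}{N}.
$$
The $i$th summand in \eqref{eq:squares} is therefore
$$
\Big(\frac1{N_1N_0}-w_i^2\Big)e_i^2+\frac{Y_i^{\obs}-e_i}{N_1N_0}\,(Y_i^{\obs}+e_i)=w_iZ_i(T_i).
$$
This proves \eqref{eq:linear}, and with \eqref{eq:tauZ} it gives
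\begin{equation}\label{eq:R}
R=\widehat\tau_Z-\tau_Z+O_1(\Lambda/N^2).
\end{equation}

\noindent
\emph{Step 3: bound its variance.}
We have $E(\widehat\tau_Z)=\tau_Z$. Because $|w_i|$ and $|\delta|$ are at most $1/(\epsilon N)$ and $|Y_i^{\obs}|\le|e_i|+|\tau|$, we also have $|w_iZ_i(T_i)|\le C(e_i^2+\tau^2)/N^2$. Lemma \ref{lem:var} yields $\var(\widehat\tau_Z)\le CM/N^3$. Now \eqref{eq:R} and $\Lambda\le3\sqrt M$ give $E|R|\le C\sqrt{M/N^3}$. If $M=o(N)$, then $E|NR|\to0$, so $R=o_p(N^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factorial}]
Shift the outcomes so that $\sum_z\bar Y(z)=0$, which makes every $\bar Y(z)$ bounded. Let $T_i$ be the combination assigned to unit $i$, and put $e_i=Y_i^{\obs}-\bar Y(T_i)$. Step 1 above, applied to $s^2$ and to each $s^2(z)$, gives
\begin{align*}
4^{K-1}r^2\{\widehat V_1(\text{Fisher})-\widehat V_1(\text{Neyman})\}
&=\sumN\{(Y_i^{\obs})^2-e_i^2\}+O_p(1)\\
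&=r\sum_z\bar Y(z)^2+2\sumN\bar Y(T_i)e_i+O_p(1).
\end{align*}
The last sum has mean zero, and its variance is $O(r)$ by Lemma \ref{lem:var}. Divide by $4^{K-1}r^2$ and use $\sum_z\sum_{z'}\{\bar Y(z)-\bar Y(z')\}^2=2^{K+1}\sum_z\bar Y(z)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $L=\widehat\tau_Z-\tau_Z$. By \eqref{eq:R} and $\Lambda=o(N)$, we have $R=o_p(N^{-1})$ if and only if $NL\to0$ in probability. Sufficiency follows from Chebyshev's inequality.

For necessity, let $\bar Z_t$ be the population mean of the $Z_i(t)$. Then $L=\sum_iT_ic_i$, where the constants
$$
c_i=\frac{Z_i(1)-\bar Z_1}{N_1}+\frac{Z_i(0)-\bar Z_0}{N_0}
$$
sum to zero. Put $P=\sum_ic_i^2$, $Q=\sum_ic_i^4\le P^2$ and $q_k=E(T_1\cdots T_k)\in[0,1]$. Over ordered tuples of distinct indices, the sums of $c_ic_j$, $c_i^3c_j$, $c_i^2c_j^2$, $c_i^2c_jc_k$ and $c_ic_jc_kc_l$ equal $-P$, $-Q$, $P^2-Q$, $2Q-P^2$ and $3P^2-6Q$, respectively. Therefore
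\begin{align*}
E(L^2)&=(q_1-q_2)P=\frac{N_1N_0}{N(N-1)}P\ge\epsilon^2P,\\
E(L^4)&=q_1Q-4q_2Q+3q_2(P^2-Q)+6q_3(2Q-P^2)+q_4(3P^2-6Q)\le13P^2 .
\end{align*}
The Paley--Zygmund inequality states that $\pr\{W\ge E(W)/2\}\ge\{E(W)\}^2/\{4E(W^2)\}$ for $W\ge0$ with $0<E(W^2)<\infty$. Taking $W=L^2$, we obtain
$$
\pr\{N^2L^2\ge N^2\var(\widehat\tau_Z)/2\}\ge\epsilon^4/52,
$$
which also holds trivially if $P=0$. Thus $NL\to0$ in probability forces $N^2\var(\widehat\tau_Z)\to0$.
\end{proof}

\end{document}
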